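\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand\be{\begin{equation}}
\newcommand\ee{\end{equation}}
\newcommand\p{\partial}
\newcommand\cZ{\mathcal Z}
\newcommand\cE{\mathcal E}
\newcommand\cL{\mathcal L}
\newcommand\EE{\mathbb E}
\newcommand\bt{{\bf t}}
\newcommand\btb{{\bf \bar t}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\title{Toda tau-functions and the four-term relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which multiplicative graph statistics can be inserted into the generating functions of bipartite maps and weighted Hurwitz numbers without breaking their integrability. Such a statistic gives a tau-function of the 2D Toda hierarchy if and only if it satisfies a four-term relation. These tau-functions form the closure of a nested hypergeometric family, and for maps each of them is a normal matrix model. The relation holds for the optima of several combinatorial optimization problems. Examples include the matching number, the maximal flow, and the ground state energy of the Ising model in a quenched random field, on maps of all genera with arbitrary degree weights.
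\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Generating functions that count maps or branched coverings of the sphere in all genera are often tau-functions. The basic example is given by the weighted double Hurwitz numbers \cite{O,GJ,GH}, which generate the hypergeometric tau-functions \cite{KMMM,OS} of the 2D Toda hierarchy. Alexandrov \cite{A} enlarged this family to the nested hypergeometric tau-functions and constructed chain matrix models for them. He left the enumerative meaning of most of them open. In the Hurwitz problem a covering is weighted by local data, namely its ramification orders. One would like to know which global properties can be recorded as well without losing integrability.

In this paper we answer this question for properties of a graph. The zeros and poles of a covering $f$ form a bipartite graph, in which a zero and a pole are joined if they face each other across the curve $|f|=1$. For a bipartite map this is the underlying simple graph. We mark some of the zeros and poles, allow arbitrary weights for all degrees, and weight the covering by a multiplicative function $\phi$ of the graph of marked points. The times of the hierarchy count the unmarked points. Our main result (Theorems \ref{T1} and \ref{T4}) is that the generating function is a 2D Toda tau-function \emph{if and only if}
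\be\label{4T}
\phi(\Gamma)-\phi(\Gamma+bw')-\phi(\Gamma+b'w)+\phi(\Gamma+bw'+b'w)=0
\ee
for every graph $\Gamma$ that contains the edges $bw$, $b'w'$ and does not contain $bw'$, $b'w$. We call \eqref{4T} the \emph{four-term relation}. It is different from the relation of the same name for Vassiliev invariants.

Although \eqref{4T} is local, it has solutions that are far from local. We show that it holds for any function of a canonically chosen independent set of maximal weight (Theorem \ref{T2}). Therefore integrability survives if one counts maps by the size of a maximum matching or by the value of a maximal flow, or keeps only the maps with a perfect matching, or only the maps with a prescribed edge expansion.

It also survives quenched disorder. The classical solution of the Ising model on random maps \cite{BK} sums over spins and maps together. Here we put an independent random field on each vertex, find the ground state for this map and this field, and only then average. The Laplace transform of the ground state energy, summed over maps of all genera, is a KP tau-function. To our knowledge no integrable hierarchy was known for these counting problems. The converse theorem shows that zero temperature is essential for this mechanism, see Corollary \ref{Ctemp}.

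The proof of sufficiency has two steps. First, nested hypergeometric tau-functions with alternating signs, of any depth, count coverings whose zeros and poles carry monotone levels. Second, the multiplicative solutions of \eqref{4T} form the Zariski closure of these weights. For necessity we reduce the generating function of maps to an eigenvalue integral. The result is a normal matrix model plus a remainder, and we prove that the remainder vanishes only under \eqref{4T}. The matrix model also gives a determinantal formula in all genera (Theorem \ref{T3}), which we make explicit for the matching number.

Several ingredients come from earlier work. Relation \eqref{4T} is the case of a cycle of length four in F\'eray's cyclic inclusion-exclusion \cite{F}, and Lemma \ref{Ltrans} is a variant of his description of the relations among the quasi-symmetric functions of bipartite graphs. Do\l\k{e}ga, F\'eray and \'Sniady \cite{DFS} extracted marriage conditions from sums over monotone labellings in their work on Kerov polynomials. This is the closest precedent for Theorem \ref{T2}. Ben Dali and Do\l\k{e}ga \cite{BD} generate layered maps by products of exponential operators, in the spirit of Proposition \ref{Plev}. The reduction to triangular matrices in Section \ref{S4} follows the method of Eynard and Prats Ferrer \cite{EP}. Integrable insertions that are diagonal in the Schur basis are described in \cite{AMMN}. Chmutov, Kazarian and Lando \cite{CKL} obtained a KP tau-function by summing umbral invariants over abstract graphs. There, after a rescaling, all invariants lead to the same linear combination of one-part Schur polynomials, whereas our tau-functions depend on the invariant.

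We work with formal series and do not discuss asymptotics or scaling limits. The analogues for hierarchies of type B and for the Jack deformation are also left open.

\subsection{Organization of the paper}
Section \ref{S2} fixes the notation and defines the generating functions. In Section \ref{S3} we prove that the four-term relation implies integrability and that ground states satisfy it. Section \ref{S4} contains the normal matrix model. In Section \ref{S5} we apply these results to matchings, the random field Ising model, flows and expansion. The converse theorem is proved in Section \ref{S6}.

\section{Tau-functions and coverings}\label{S2}

In this section, we recall the facts about tau-functions that we need and introduce the counting problem. We refer to \cite{AZ,A} for the free fermion formalism.

The states of charge $n$ in the fermionic Fock space have a basis labelled by partitions. After a choice of signs we identify it with the Schur functions $s_\lambda$ of the power sums $p_1,p_2,\dots$. For $\bt=(t_1,t_2,\dots)$ we write $s_\lambda(\bt)$ for the value at $p_k=kt_k$. The operators $\gamma_\pm(\bt)$ act by
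\be
\gamma_-(\bt)\,s_\mu=\sum_\lambda s_{\lambda/\mu}(\bt)\,s_\lambda,\qquad
\gamma_+(\bt)\,s_\lambda=\sum_\mu s_{\lambda/\mu}(\bt)\,s_\mu .
\ee
Thus $\gamma_-(\bt)$ is the multiplication by $\exp\sum_k t_kp_k$.

Fix $m\ge1$ and generic parameters $u=(u_1,\dots,u_m)$. We write $u+n$ for $(u_1+n,\dots,u_m+n)$. The diagonal group element $O$ with the weight generating function $G(z)=\prod_j(u_j+z)$ acts in charge $n$ by
\be
O\,s_\lambda=c_n\,r_\lambda(u+n)\,s_\lambda,\qquad r_\lambda(u)=\prod_{(i,j)\in\lambda}G(j-i),
\ee
where $c_0=c_1=1$ and $c_{n+1}c_{n-1}=G(n)c_n^2$.

If $\mathcal A$ is any product of operators $\gamma_\pm$ and $O^{\pm1}$, then $\tau_n=\langle n|\gamma_+(\bt)\,\mathcal A\,\gamma_-(\btb)|n\rangle$ is a tau-function of the 2D Toda hierarchy. It belongs to the nested hypergeometric family of \cite{A}. The hierarchy is a system of quadratic equations, each of which involves finitely many Taylor coefficients of the $\tau_n$. It implies the KP hierarchy in $\bt$ and in $\btb$. Its first equation is
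\be\label{toda}
\tau_n\,\p_{t_1}\p_{\bar t_1}\tau_n-\p_{t_1}\tau_n\,\p_{\bar t_1}\tau_n=\tau_{n+1}\tau_{n-1}.
\ee

Fix $m$ points $\omega_1,\dots,\omega_m$ in cyclic order on the unit circle. We consider coverings $f$ of the sphere, possibly disconnected, that are branched only over $0$, $\infty$ and the $\omega_j$. The weight of a covering is
\[
u^f=\prod_{j=1}^m u_j^{|f^{-1}(\omega_j)|}.
\]
The curve $|f|=1$ cuts the surface into discs. Each disc contains one zero, which we call \emph{black}, or one pole, which we call \emph{white}. If this point has degree $k$, its disc is a polygon with $mk$ sides lying over the $m$ arcs of the circle. A zero and a pole are \emph{adjacent} if their polygons share a side. For $m=1$ a covering is the same as a bipartite map, the zeros and poles are its vertices, adjacency has the usual meaning, and $u$ counts faces.

We label the polygons and root each of them at one of its $k$ sides over the first arc. Then a covering is a gluing of the black sides to the white sides over the same arcs. Give a zero of degree $k$ the weight $\bar t_k$ and a pole of degree $k$ the weight $t_k$. The exponential generating function of all gluings is the hypergeometric tau-function \cite{GJ,GH}
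\be\label{hyp}
\sum_\lambda r_\lambda(u)\,s_\lambda(\bt)\,s_\lambda(\btb).
\ee

Now we add marked points. Let $V=B\sqcup W$ be a finite set of black and white polygons with degrees $k_v\geq1$. We identify a graph on $V$ with a subset of $B\times W$. Let $H_V(\Gamma)$ be the generating function, in $\bt$, $\btb$ and $u$, of the gluings of the polygons of $V$ and any number of unmarked polygons, such that the adjacency graph on $V$ is $\Gamma$.

Fix two disjoint sets of black and white \emph{types}. From now on each vertex $v$ of a graph has a type $a(v)$ of its own colour. A \emph{statistic} is a complex function $\phi$ on the isomorphism classes of such finite simple bipartite graphs. It is \emph{multiplicative} if $\phi(\emptyset)=1$ and $\phi(\Gamma\sqcup\Gamma')=\phi(\Gamma)\phi(\Gamma')$.

\begin{definition}
Let $g_{a,k}$ be formal variables, one for each type $a$ and degree $k\geq1$. For a set $V$ with types and degrees, let $\p_V$ be the derivative $\prod_{v\in V}\p/\p g_{a(v),k_v}$ at $g=0$. The series $\cZ_\phi(\bt,\btb;u)$ in the variables $g$ is defined by
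\be\label{Zdef}
\p_V\cZ_\phi=\sum_{\Gamma\subset B\times W}\phi(\Gamma)\,H_V(\Gamma).
\ee
\end{definition}

Equivalently, $\cZ_\phi$ is the sum of $\phi(\Gamma_f)\,u^f/|\Aut f|$ over the coverings with marked points, where $\Gamma_f$ is the graph of marked points. In this form a point of degree $k$ has the weight $k\bar t_k$, $kt_k$ or $kg_{a,k}$. The coefficients of $\cZ_\phi$ are polynomials in $u$. At $\bt=\btb=0$ all points are marked, and $\phi$ is evaluated on the whole graph.

\section{The four-term relation}\label{S3}

In this section, we give an enumerative meaning to a nested hypergeometric family, find its closure, and show that the closure contains the ground states.

\subsection{Coverings with levels}

A function $h:V\to\{1,\dots,L\}$ defines the \emph{Ferrers graph}
\[
E_h=\{bw\in B\times W:\ h(b)\le h(w)\}.
\]
For complex numbers $x_{a,i}$, $1\le i\le L$, the \emph{level statistic} is
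\be\label{lev}
\phi_x(\Gamma)=\sum_{h:\ \Gamma\subset E_h}\ \prod_{v\in V}x_{a(v),h(v)}.
\ee
It is multiplicative. Let $b^{(i)}_k$ and $w^{(i)}_k$ be the sums of $x_{a,i}\,g_{a,k}$ over the black and over the white types respectively. Put $D({\bf w})=O^{-1}\gamma_+({\bf w})\,O$.

\begin{proposition}\label{Plev}
The series $c_n\cZ_{\phi_x}(\bt,\btb;u+n)$ is the nested hypergeometric tau-function
\be\label{nest}
\langle n|\,\gamma_+(\bt)\,O\,D({\bf w}^{(L)})\,\gamma_-({\bf b}^{(L)})\cdots D({\bf w}^{(1)})\,\gamma_-({\bf b}^{(1)})\,\gamma_-(\btb)\,|n\rangle .
\ee
\end{proposition}

\begin{proof}
Passing from charge $0$ to charge $n$ shifts $u$ by $n$ and leaves one uncancelled factor $c_n$. So let $n=0$. Each coefficient of both sides is rational in $u$, and we may assume that the $u_j=N_j$ are integers much larger than the degree under consideration.

Take matrices $Z_j$ of size $N_j\times N_{j+1}$, with $j$ modulo $m$. Put
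\[
X=Z_1\cdots Z_m,\qquad Y=\p_m\cdots\p_1,\qquad (\p_j)_{\alpha\beta}=\p/\p(Z_j)_{\beta\alpha}.
\]
The polynomials in the $Z_j$ that are invariant under $\prod_j{\rm GL}(N_j)$ are generated by $p_k=\Tr X^k$ \cite{LP}. These generators are free in the degrees we consider, and the operators $\Tr Y^k$ preserve the invariants.

Apply a product of operators $\Tr X^k$ and $\Tr Y^k$ to $1$ and set all $Z_j=0$. By the Leibniz rule the result is a sum over gluings. Each $\Tr X^k$ is a rooted black polygon and each $\Tr Y^k$ is a rooted white polygon. A white side can be glued only to a black polygon that stands to its right in the product. Each closed index loop is a point over some $\omega_j$ and contributes $N_j$.

In particular, \eqref{hyp} says that the bilinear form $(F_1,F_2)=F_1(Y)F_2(X)|_{Z=0}$ satisfies $(s_\lambda,s_\mu)=\delta_{\lambda\mu}r_\lambda$. The operator $\Tr Y^k$ is adjoint to the multiplication by $p_k$. Hence
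\[
\exp\Big(\sum_k w_k\Tr Y^k\Big)s_\lambda=\sum_\mu\frac{r_\lambda}{r_\mu}\,s_{\lambda/\mu}({\bf w})\,s_\mu=D({\bf w})\,s_\lambda .
\]
Since $\langle0|\gamma_+(\bt)O=\langle 0|D(\bt)$, the expression \eqref{nest} is a product of the kind just described. The unmarked polygons stand at its two ends and are not constrained. A marked black polygon $b$ stands to the right of a marked white polygon $w$ exactly when $h(b)\le h(w)$. Thus \eqref{nest} counts the coverings with levels such that $\Gamma_f\subset E_h$.
\end{proof}

\subsection{Closure of the nested family}

Fix a set $V$ with types. M\"obius inversion gives
\be\label{mob}
\phi(\Gamma)=\sum_{E\supset\Gamma}\mu_V(E),\qquad \mu_V(E)=\sum_{\Gamma\supset E}(-1)^{|\Gamma\setminus E|}\phi(\Gamma),
\ee
where $E$ and $\Gamma$ are subsets of $B\times W$. A \emph{switch} in $E$ is a choice of vertices $b,b',w,w'$ with $bw,b'w'\in E$ and $bw',b'w\notin E$.

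A Ferrers graph has no switch. Conversely, if $E$ has no switch, then the neighbourhoods of the black vertices are totally ordered by inclusion. List the distinct ones as $W_1\supset W_2\supset\cdots$. Give a black vertex with the neighbourhood $W_i$ the level $i+1$. Give a white vertex $w$ the level one plus the number of sets $W_i$ that contain $w$. Then $E=E_h$.

\begin{lemma}\label{Lfer}
The four-term relation holds for all graphs on $V$ if and only if $\mu_V$ is supported on the Ferrers graphs.
\end{lemma}

\begin{proof}
By the first formula in \eqref{mob}, the left hand side of \eqref{4T} is the sum of $\mu_V(E)$ over all $E\supset\Gamma$ that avoid $bw'$ and $b'w$. Each such $E$ has a switch. Conversely, let $E$ have a switch $b,b',w,w'$. In the second formula group the graphs that differ only in the edges $bw'$ and $b'w$. Up to a sign, each group gives the left hand side of \eqref{4T}.
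\end{proof}

It follows that level statistics satisfy \eqref{4T}. The next lemma says that they are Zariski dense among the multiplicative solutions.

\begin{lemma}\label{Ltrans}
Let $P$ be a polynomial in finitely many values $\phi(\Gamma)$. If $P$ vanishes on all level statistics, then it vanishes on every multiplicative statistic that satisfies \eqref{4T}.
\end{lemma}

\begin{proof}
By multiplicativity we may assume that $P$ is linear in the values of $\phi$. The value $\phi_x(\Gamma)$ is homogeneous in $x_{a,1},\dots,x_{a,L}$, of degree equal to the number of vertices of type $a$. So we may also assume that all graphs in $P$ have the same set $V$ of vertices with types. Then
\[
P=\sum_{\Gamma\subset B\times W}c(\Gamma)\,\phi(\Gamma),
\]
and we can choose $c$ invariant under the permutations of $V$ that preserve types. Put $C(E)=\sum_{\Gamma\subset E}c(\Gamma)$. For a level statistic we get
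\[
0=\sum_h C(E_h)\prod_v x_{a(v),h(v)} .
\]
Two functions $h$ give the same monomial only if they differ by a permutation that preserves types, and then their values $C(E_h)$ agree. Hence $C(E_h)=0$ for all $h$. For a general $\phi$ formula \eqref{mob} gives $P=\sum_E\mu_V(E)\,C(E)$, and under \eqref{4T} this vanishes by Lemma \ref{Lfer}.
\end{proof}

Substitute $c_n\cZ_\phi(\bt,\btb;u+n)$ into any equation of the Toda hierarchy and take the coefficient of a monomial in $g$. This is a polynomial in finitely many values of $\phi$. It vanishes on level statistics by Proposition \ref{Plev}. Lemma \ref{Ltrans} now gives the following result.

\begin{theorem}\label{T1}
Let $\phi$ be a multiplicative statistic that satisfies the four-term relation. Then for every $m\ge1$ the series $\tau_n=c_n\,\cZ_\phi(\bt,\btb;u+n)$ is a tau-function of the 2D Toda hierarchy.
\end{theorem}

\subsection{Ground states}

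Call a set $S\subset V$ \emph{closed} if with every white vertex it contains all neighbours of this vertex. Equivalently, $(B\setminus S)\cup(W\cap S)$ is an independent set. Choose a real number $\xi_a$ for each type and define the energy
\[
\cE(S)=\sum_{v\in S}\xi_{a(v)} .
\]
Minimizing $\cE$ over the closed sets is the closure problem \cite{Pic}. It is equivalent to finding an independent set of maximal weight.

Unions and intersections of closed sets are closed, and
\be\label{modu}
\cE(S\cap S')+\cE(S\cup S')=\cE(S)+\cE(S').
\ee
Hence the intersection of two minimizers is a minimizer. So there is a smallest minimizer $S_*(\Gamma)$, which we call the \emph{ground state}. The next theorem is a discrete relative of the valuation property of support functions of convex bodies \cite{Sch}.

\begin{theorem}\label{T2}
For any real $\xi_a$ and any complex $x_a$, $y_a$ the statistic
\be\label{gs}
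\phi(\Gamma)=\prod_{v\in S_*(\Gamma)}x_{a(v)}\prod_{v\notin S_*(\Gamma)}y_{a(v)}
\ee
is multiplicative and satisfies the four-term relation.
\end{theorem}

\begin{proof}
The ground state of a disjoint union is the union of the ground states, so $\phi$ is multiplicative. Now fix $V$ and add a small $\epsilon>0$ to all $\xi_a$. Then $S_*(\Gamma)$ is the unique minimizer for every graph $\Gamma$ on $V$.

Let $\cL_0,\cL_1,\cL_2,\cL_{12}$ be the families of closed sets of the four graphs in \eqref{4T}, in the order in which they appear there. Let $S_0,S_1,S_2,S_{12}$ be the ground states. The families $\cL_1$ and $\cL_2$ are cut out of $\cL_0$ by the conditions
\[
w'\in S\Rightarrow b\in S\qquad\text{and}\qquad w\in S\Rightarrow b'\in S
\]
respectively, and $\cL_{12}=\cL_1\cap\cL_2$. A set $S\in\cL_0\setminus\cL_1$ contains $w'$ and does not contain $b$. Since $b'w'$ and $bw$ are edges, we get
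\be\label{viol}
b'\in S,\qquad w\notin S .
\ee
In particular $S\in\cL_2$, so $\cL_0=\cL_1\cup\cL_2$.

By symmetry we may assume that $S_0\in\cL_1$. Then $S_1=S_0$. Suppose that $S_2\notin\cL_1$. By \eqref{viol}, the set $S_0\cap S_2$ does not contain $w$, and the set $S_0\cup S_2$ contains $b'$. So both belong to $\cL_2$, and \eqref{modu} gives $\cE(S_0)+\cE(S_2)\ge2\cE(S_2)$. Hence $S_2$ minimizes the energy on $\cL_0$, and $S_2=S_0\in\cL_1$, a contradiction. Therefore $S_2\in\cL_{12}$ and $S_{12}=S_2$. The four terms of \eqref{4T} cancel in pairs.
\end{proof}

The theorem extends to quenched disorder. Let the triples $(\xi_v,x_v,y_v)$ be independent for different vertices, with a law that depends only on the type, and let $x_v$ and $y_v$ be integrable. For each sample we apply Theorem \ref{T2} with a separate type for each vertex. The relation \eqref{4T} is linear, and independence preserves multiplicativity. So the expectation of \eqref{gs} is again a multiplicative solution of \eqref{4T}.

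\section{Matrix models}\label{S4}

In this section, $m=1$ and $u=N$ is a positive integer. We reduce $\cZ_\phi$ to an eigenvalue integral for an arbitrary multiplicative $\phi$. The four-term relation is used only in the last step.

\subsection{Triangular matrices}

Fix $V$ and put $P_v(x)=x^{k_v}$. We extend all formulas multilinearly to polynomials $P_v$ without constant term. Fix also $E\subset B\times W$, with the indicator function $e_{bw}$.

Let $Z$ and $\Xi_b$, $b\in B$, be independent $N\times N$ matrices with independent standard complex Gaussian entries. For $w\in W$ put $\Xi_w=\sum_b(e_{bw}-1)\,\Xi_b^\dagger$. The propagator between $Z+\Xi_b$ and $Z^\dagger+\Xi_w$ is $e_{bw}$, and the other propagators between a black and a white factor below are $1$. By the Wick theorem,
\be\label{wick}
\sum_{\Gamma\subset E}H_V(\Gamma)=\EE\Big[e^{\sum_k(\bar t_k\Tr Z^k+t_k\Tr Z^{\dagger k})}\prod_{b}\Tr P_b(Z+\Xi_b)\prod_w\Tr P_w(Z^\dagger+\Xi_w)\Big].
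\ee

Take the Schur decomposition $Z=U({\bf z}+T)U^\dagger$, where ${\bf z}={\rm diag}(z_1,\dots,z_N)$ lists the eigenvalues in random order. The strictly upper triangular matrix $T$ has independent standard complex Gaussian entries and is independent of ${\bf z}$, see \cite[Section 15.1]{Fo}. The eigenvalue density, together with the exponential in \eqref{wick}, gives the functional
\be
\langle K\rangle_N=\frac{1}{\pi^N\prod_{k=1}^Nk!}\int_{\mathbb C^N}K\,\prod_{i<j}|z_i-z_j|^2\prod_{i=1}^Ne^{-|z_i|^2+\sum_k(\bar t_kz_i^k+t_k\bar z_i^k)}\,d^2z_i ,
\ee
understood as a formal series in the times. The joint law of the matrices $\Xi$ is invariant under conjugation by $U$. So \eqref{wick} equals $\langle K^E_V\rangle_N$, where
\be\label{Kdef}
K_V^E=\EE_{T,\Xi}\Big[\prod_b\Tr P_b({\bf z}+M_b)\prod_w\Tr P_w(\bar{\bf z}+M_w)\Big],\qquad M_b=T+\Xi_b,\quad M_w=T^\dagger+\Xi_w .
\ee
This is a polynomial in $z_i$ and $\bar z_i$. It is a conditional expectation given the eigenvalues, so it is symmetric under their permutations.

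We expand each trace as
\be\label{expand}
\Tr P({\bf z}+M)=\sum_iP(z_i)+\sum_{d\ge1}\frac1d\sum_{i_1,\dots,i_d}M_{i_1i_2}M_{i_2i_3}\cdots M_{i_di_1}\oint\frac{P'(x)\,dx}{2\pi\sqrt{-1}\,\prod_{j}(x-z_{i_j})},
\ee
where the contour surrounds all $z_i$. This follows by expanding $\Tr\log(x-{\bf z}-M)$ and integrating by parts.

A \emph{diagram} is a choice of one term of \eqref{expand} for each vertex, together with a Wick pairing. An edge of a diagram pairs $(M_b)_{ij}$ with $(M_w)_{ji}$. It has the weight
\be\label{edgew}
e_{bw}\quad\text{if } i<j,\qquad\qquad e_{bw}-1\quad\text{if } i\ge j .
\ee
We direct this edge from $b$ to $w$ if $i<j$, and from $w$ to $b$ if $i>j$. If $i=j$ it remains undirected. Let $R^E_V$ be the sum of the diagrams with at least one directed edge.

\begin{lemma}\label{Lcyc}
Every nonzero diagram in $R_V^E$ contains a directed cycle through at least two black and two white vertices. If $E$ is a Ferrers graph, then $R_V^E=0$.
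\end{lemma}

\begin{proof}
At a vertex of either colour, an edge is outgoing if the cyclic sequence $i_1,\dots,i_d$ of this vertex increases across it, and incoming if it decreases. So a vertex with an incoming edge has an outgoing one, and the diagram contains a simple directed cycle. By \eqref{edgew}, in a nonzero diagram the edges $b\to w$ belong to $E$ and the edges $w\to b$ do not. This excludes cycles of length two. If $E=E_h$, then $h$ increases weakly along $b\to w$ and strictly along $w\to b$, which excludes all cycles.
\end{proof}

\subsection{Normal matrix model}

The remaining diagrams use only the diagonal entries of the matrices $M_v$. Entries with different indices are independent, so
\be\label{split}
K^E_V=\sum_{V=V_1\sqcup\dots\sqcup V_N}\ \prod_{i=1}^N\kappa^E_{V_i}(z_i,\bar z_i)+R^E_V,
\ee
where
\[
\kappa_V^E(z,\bar z)=e^{-\p_z\p_{\bar z}}\Big[e^{\sum_{b,w}e_{bw}\p_{x_b}\p_{x_w}}\prod_{v\in V}P_v(x_v)\Big]_{x_b=z,\ x_w=\bar z}.
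\]
By \eqref{mob}, summation over $E$ with the coefficients $\mu_V(E)$ sends a monomial $\prod e_{bw}^{d_{bw}}$ to $\phi(\supp d)$. Define the series $F(z,\bar z)$ in the variables $g$ by
\be\label{Fdef}
\p_VF=\sum_{d:\,B\times W\to\mathbb Z_{\ge0}}\phi(\supp d)\prod_{b,w}\frac{(\p_{x_b}\p_{x_w})^{d_{bw}}}{d_{bw}!}\prod_{v\in V} x_v^{k_v}\Big|_{x_b=z,\ x_w=\bar z},
\ee
and put $A=e^{-\p_z\p_{\bar z}}F$. The series $F$ counts abstract bipartite multigraphs with free half-edges, weighted by $\phi$. No surface is involved in its definition.

We sum \eqref{split} with the coefficients $\mu_V(E)$. Since $\phi$ is multiplicative, the product over $i$ becomes $\prod_i\p_{V_i}A(z_i,\bar z_i)$. With \eqref{Zdef} and \eqref{wick} this gives
\be\label{master}
\p_V\cZ_\phi(N)=\p_VI_N+\langle R_V\rangle_N,\qquad I_N=\Big\langle\prod_{i=1}^NA(z_i,\bar z_i)\Big\rangle_N,\qquad R_V=\sum_E\mu_V(E)R^E_V .
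\ee
For $N=1$ there are no directed edges, so $I_1=\cZ_\phi(1)$. By the Andr\'eief identity,
\be\label{andr}
I_N=\frac{1}{\prod_{k=0}^{N-1}k!}\,\det\Big(\p_{t_1}^i\p_{\bar t_1}^j\cZ_\phi(1)\Big)_{i,j=0}^{N-1}.
\ee
If all times other than $t_1$ and $\bar t_1$ vanish, Gaussian integration gives $\cZ_\phi(1)=e^{t_1\bar t_1}F(t_1,\bar t_1)$.

Under the four-term relation $R_V=0$ by Lemmas \ref{Lfer} and \ref{Lcyc}. We have proved the following statement.

\begin{theorem}\label{T3}
Let $m=1$, and let $\phi$ be a multiplicative solution of \eqref{4T}. For every $N\ge1$ the series $\cZ_\phi(\bt,\btb;N)$ equals the partition function $I_N$ of the normal matrix model with the potential $|z|^2-\log A(z,\bar z)$. In particular,
\be\label{det}
\cZ_\phi(0,0;N)=\frac{1}{\prod_{k=0}^{N-1}k!}\,\det\Big(\p_z^i\p_{\bar z}^j\,e^{z\bar z}F(z,\bar z)\big|_{z=\bar z=0}\Big)_{i,j=0}^{N-1}.
\ee
\end{theorem}

The coefficients of $\cZ_\phi$ are polynomials in $N$, and the number of faces determines the genus of a connected map with given vertex degrees. So the counting problem on abstract multigraphs determines the counting problem on maps of every genus.

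\section{Examples}\label{S5}

In this section, we apply Theorems \ref{T1}--\ref{T3} to some classical optimization problems.

\subsection{Matchings}

Take one black and one white type. A set $S$ is closed exactly when $(B\cap S)\cup(W\setminus S)$ is a vertex cover. With $\xi=1$ on the black vertices and $\xi=-1$ on the white ones, this cover has $|W|+\cE(S)$ elements. By K\"onig's theorem the minimum is the matching number $\nu(\Gamma)$. So $q^{\nu(\Gamma)}$ has the form \eqref{gs}.

The statistic $q^{|V|-2\nu(\Gamma)}$ also has this form for $q\ne0$. It is polynomial in $q$, so it satisfies \eqref{4T} at $q=0$ as well, where it is the indicator of a perfect matching. More generally, give the vertices independent random capacities $\rho_v\ge0$, with one law for each colour. Let $\nu_\rho$ be the minimal total capacity of a vertex cover. The same argument applies to $\EE\,q^{\nu_\rho}$ for $0<q\le1$.

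\begin{corollary}
For every $m\geq 1$ we obtain a 2D Toda tau-function if we weight the coverings by $q^{\nu(\Gamma_f)}$ or by $\EE\,q^{\nu_\rho(\Gamma_f)}$, or if we keep only the coverings for which $\Gamma_f$ has a perfect matching.
\end{corollary}

For the set of all bipartite maps the function $F$ can be found explicitly. Let $\phi$ be any multiplicative solution of \eqref{4T} with one type of each colour. Put $m=1$, $g_{\bullet,k}=\hbar^k/k$ and $g_{\circ,k}=1/k$. Then $\cZ_\phi(0,0;N)$ counts all bipartite maps, with the weight $N$ for a face and $\hbar$ for an edge. Write $\cZ_\phi(0,0;1)=F(0,0)=\sum_na_n\hbar^n$.

After summation over the degrees, the vertex factors in \eqref{Fdef} are $-\log(1-\hbar x_b)$ and $-\log(1-x_w)$. Their derivatives of order $k\geq1$ at $z$ and $\bar z$ differ from those at zero by the factors $(1-\hbar z)^{-k}$ and $(1-\bar z)^{-k}$. The isolated vertices exponentiate. Hence
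\be\label{Fex}
F(z,\bar z)=(1-\hbar z)^{-\phi(\bullet)}(1-\bar z)^{-\phi(\circ)}\sum_{n\ge0}a_n\left(\frac{\hbar}{(1-\hbar z)(1-\bar z)}\right)^n .
\ee
The numbers $a_n$ depend only on the values of $\phi$ on the complete bipartite graphs $K_{r,s}$. Let $\Lambda$ be the logarithm of Euler's gamma function, and let $(\zeta)_n=\zeta(\zeta+1)\cdots(\zeta+n-1)$.

\begin{proposition}\label{Pgauss}
As asymptotic series in $1/\zeta$,
\be\label{gauss}
\sum_{n\ge0}\frac{a_n}{(\zeta)_n}=\exp\Big(\sum_{r,s\ge1}\frac{\phi(K_{r,s})}{r!\,s!}\,(-1)^{r+s}\Lambda^{(r+s)}(\zeta)\Big).
\ee
\end{proposition}

\begin{proof}
Each coefficient of \eqref{gauss} is a polynomial identity in the values of $\phi$. By Lemma \ref{Ltrans} it is enough to prove it for a level statistic, with black weights $x_i$ and white weights $y_i$. By polynomiality we may assume that these are positive. Let $\zeta$ be real and large. Formula \eqref{Fdef} gives
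\[
\sum_na_n\hbar^n=e^{\hbar\sum_{i\le j}\p_{\alpha_i}\p_{\beta_j}}\prod_i(1-\alpha_i)^{-x_i}(1-\beta_i)^{-y_i}\Big|_{\alpha=\beta=0}
=\sum_{d}\hbar^{|d|}\,\frac{\prod_i(x_i)_{d_{i*}}(y_i)_{d_{*i}}}{\prod_{i\le j}d_{ij}!}.
\]
Here $d$ runs over the arrays $(d_{ij})_{i\le j}$ of nonnegative integers, with row sums $d_{i*}$, column sums $d_{*j}$ and total $|d|$.

Put $X_i=x_1+\dots+x_i$ and $Y_i=y_i+\dots+y_L$. Let $(\theta_1,\dots,\theta_{L+1})$ have the Dirichlet distribution with the parameters $(x_1,\dots,x_L,\zeta-X_L)$. Then $\EE\prod_{i\le L}\theta_i^{d_{i*}}=\prod_i(x_i)_{d_{i*}}/(\zeta)_{|d|}$. Summing over each column of $d$ we obtain
\[
\sum_n\frac{a_n}{(\zeta)_n}=\EE\prod_{j=1}^L(1-\theta_1-\dots-\theta_j)^{-y_j}=\prod_{i=1}^L\EE\,\sigma_i^{-Y_i}.
\]
In the last step we used $1-\theta_1-\dots-\theta_j=\sigma_1\cdots\sigma_j$, where the $\sigma_i$ are independent beta variables with the parameters $(\zeta-X_i,x_i)$. The logarithm of the last product is
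\begin{multline*}
\sum_i\big[\Lambda(\zeta-X_i-Y_i)-\Lambda(\zeta-X_i)-\Lambda(\zeta-X_{i-1}-Y_i)+\Lambda(\zeta-X_{i-1})\big]\\
=\sum_{r,s\ge1}\frac{(-1)^{r+s}\Lambda^{(r+s)}(\zeta)}{r!\,s!}\sum_i(X_i^r-X_{i-1}^r)\,Y_i^s .
\end{multline*}
The inner sum is $\phi_x(K_{r,s})$, with $i$ the highest level of a black vertex. Finally, a convergent factorial series with positive terms may be expanded in $1/\zeta$ term by term.
\end{proof}

For $\phi=x^{|B|}y^{|W|}$ this is the Gauss summation formula. For the matching number, $\phi(K_{r,s})=q^{\min(r,s)}$, and we get
\[
a_1=q,\qquad a_2=\frac{3q+q^2}{2},\qquad a_3=\frac{20q+15q^2+q^3}{6},
\]
in agreement with a direct count. For random capacities, $\phi(K_{r,s})=\EE\,q^{\min(\rho_1+\dots+\rho_r,\ \rho'_1+\dots+\rho'_s)}$, and \eqref{gauss} resembles Spitzer's identity for the maximum of a random walk \cite{Sp}. In both cases \eqref{det}, \eqref{Fex} and \eqref{gauss} give the law of the optimum on the bipartite maps of any size and genus.

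\subsection{Random field Ising model}

Let $m=1$ and $\bt=0$, and let all white vertices have degree two. They are the midpoints of the edges of an ordinary map. We call the unmarked black vertices \emph{frozen} and the marked ones \emph{free}. We let the type of a free vertex be its degree.

Put the spin $\sigma_v=1$ on the frozen vertices and $\sigma_v=\pm1$ on the free ones. For $J>0$ consider the Hamiltonian
\be
\mathcal H(\sigma)=J\,\#\{\text{edges joining opposite spins}\}-\sum_{v\text{ free}}\eta_v\sigma_v .
\ee
The fields $\eta_v$ are independent, with a law that may depend on the degree. Its minimization is a minimal cut problem \cite{PR}. The number of edges joining opposite spins is $\sum_{\sigma_v=1}k_v$ minus twice the number of edges with two positive ends. Therefore
\[
\min_\sigma\mathcal H=J\sum_{v\text{ frozen}}k_v+\sum_{v\text{ free}}\eta_v+\cE(S_*),
\]
where $\xi_v=Jk_v-2\eta_v$ for a free vertex and $\xi_w=-2J$ for an edge. Indeed, let the black part of $S$ be the set of free vertices with positive spin. An edge can belong to a closed set only if both its ends are positive, and it lowers the energy to include all such edges.

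Thus $\exp(-s\min\mathcal H)$ is a statistic of the form \eqref{gs}, multiplied by $e^{-sJk}$ for each frozen vertex of degree $k$. The substitution $\bar t_k\mapsto e^{-sJk}\,\bar t_k$ preserves the KP hierarchy. We arrive at the following statement.

\begin{corollary}\label{Cising}
Let $s\in\mathbb C$, and assume that $e^{|{\rm Re}\,s|\,|\eta_v|}$ is integrable. Then the sum over all, possibly disconnected, maps with frozen and free vertices
\be
\sum_{\mathcal M}\frac{N^{\#\,{\rm faces}}}{|\Aut \mathcal M|}\prod_{v\ {\rm frozen}}k_v\bar t_{k_v}\prod_{v\ {\rm free}}k_vg_{k_v}\ \EE\,e^{-s\min_\sigma\mathcal H(\sigma)}
\ee
is a KP tau-function in $\btb$ for all $N$ and all weights $g_k$.
\end{corollary}

\subsection{Flows and expansion}

Deterministic fields are also of interest. Put $J=1$. Add a second class of free vertices, the \emph{sinks}, with the field $\eta_v=-k_v$ that forces their spin to be negative. Give the other free vertices zero field. Up to a sum of local terms, $\min\mathcal H$ is then the size of a minimal cut between the frozen vertices and the sinks. By Menger's theorem it is the maximal number of edge-disjoint paths between these two sets. So the generating function of maps counted by the maximal flow is a KP tau-function in the degrees of the sources.

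Next take $\eta_v=-\lambda/2$ for all free vertices, with any real $\lambda$. Reversing the spins of a set $U$ of free vertices in the all-positive state changes the energy by $|\p U|-\lambda|U|$, where $\p U$ is the set of edges leaving $U$. The choice $x_a=1$, $y_a=0$ in \eqref{gs} gives the indicator of $S_*=V$. Hence the maps in which $|\p U|>\lambda|U|$ for every nonempty set $U$ of free vertices are also counted by a KP tau-function.

\section{Broken integrability}\label{S6}

In this section, we show that there are no other multiplicative statistics that preserve integrability for all degree weights. One equation of the hierarchy is enough.

\begin{theorem}\label{T4}
Fix $m\geq1$, and let $\phi$ be a multiplicative statistic. If $c_n\cZ_\phi(\bt,\btb;u+n)$ satisfies the Toda equation \eqref{toda}, identically in $u$ and $g$, then $\phi$ satisfies the four-term relation.
\end{theorem}

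\begin{proof}
In terms of $\cZ=\cZ_\phi(u)$ the equation reads
\be\label{todaZ}
\cZ\,\p_{t_1}\p_{\bar t_1}\cZ-\p_{t_1}\cZ\,\p_{\bar t_1}\cZ=u_1\cdots u_m\,\cZ_\phi(u+1)\,\cZ_\phi(u-1).
\ee

\emph{Step 1: reduction to $2\times2$ matrices.} A covering of degree $d$ has at most $d$ points over $\omega_j$, with equality if and only if it is unramified there. Take the part of \eqref{todaZ} in which the black variables have total degree $d$, and in it the coefficient of $(u_2\cdots u_m)^{d+1}$. This is the same part of the equation for $m=1$. So we may assume that $m=1$.

Put $u=1$. Every nonempty map has a face, so $\cZ_\phi(0)=1$. By \eqref{andr} the left hand side of \eqref{todaZ} is $I_2$. Hence $\cZ_\phi(2)=I_2$, and \eqref{master} gives $\langle R_V\rangle_2=0$ for every $V$.

\emph{Step 2: the remainder vanishes.} The power sums generate the symmetric polynomials. So, expanding in the times, we get
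\[
\int_{\mathbb C^2}R_V\,f_1(z_1,z_2)\,f_2(\bar z_1,\bar z_2)\,e^{-|z_1|^2-|z_2|^2}\,d^2z_1\,d^2z_2=0
\]
for all antisymmetric polynomials $f_1,f_2$. By power series expansion the same holds for $f_1=\det(e^{\alpha_iz_j})$ and $f_2=\det(e^{\beta_i\bar z_j})$. The polynomial $R_V$ is symmetric by \eqref{split}. Put $\tilde R=e^{\sum_i\p_{z_i}\p_{\bar z_i}}R_V$, and write it as a function of $(z_1,z_2;\bar z_1,\bar z_2)$. Gaussian integration gives
\[
e^{\alpha_1\beta_1+\alpha_2\beta_2}\,\tilde R(\beta_1,\beta_2;\alpha_1,\alpha_2)=e^{\alpha_1\beta_2+\alpha_2\beta_1}\,\tilde R(\beta_2,\beta_1;\alpha_1,\alpha_2).
\]
The ratio of the two exponentials is not a rational function, so $\tilde R=0$ and $R_V=0$.

For monomials $P_v=x^{k_v}$, the diagrams with $\ell$ edges are homogeneous of degree $\sum_bk_b-\ell$ in $z_1,z_2$. So their sum $R_{V,\ell}$ vanishes for each $\ell$ separately. By multilinearity this holds for all polynomials $P_v$ without constant term.

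\emph{Step 3: one eigenvalue is sent to infinity.} Fix $\ell$. Take $z_1=1$ and $z_2=1-\delta$, with $\delta\in\mathbb C\setminus\{0,1\}$, and introduce a parameter $\alpha_v$ for each vertex. By Hermite interpolation we can choose $P_v$ so that:
\begin{itemize}
\item $P_v(0)=0$;
\item $P_v$ agrees with $e^{\alpha_v(x-1)}$ to order $\ell$ at $x=1$;
\item $P_v$ and its first $\ell$ derivatives vanish at $z_2$ if $v$ is black, and at $\bar z_2$ if $v$ is white.
\end{itemize}
Then the first sum in \eqref{expand} equals $1$. Suppose that the index sequence of a black vertex contains $r$ ones and $s$ twos, with $1\le r+s\le\ell$. Its contour integral in \eqref{expand} is
\[
\operatorname*{Res}_{x=0}\frac{\alpha_v\,e^{\alpha_vx}}{x^r(x+\delta)^s}=
\begin{cases}
0,& r=0,\\[2pt]
\dfrac{\alpha_v^r}{(r-1)!}\,\delta^{-s}+O(\delta^{-s-1}),& r\ge1 .
\end{cases}
\]
This is a polynomial in $\delta^{-1}$. For a white vertex $\delta$ is replaced by $\bar\delta$. So $R_{V,\ell}$ becomes a polynomial in $\delta^{-1}$ and $\bar\delta^{-1}$, and all its coefficients vanish.

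We compute the coefficient of $\delta^{-2}\bar\delta^{-2}$. Every vertex on a directed cycle carries the index $2$. By Lemma \ref{Lcyc}, a nonzero diagram has at least two such black and two such white vertices. Hence it contributes exactly when the index $2$ occurs at two black vertices $b,b'$ and two white vertices $w,w'$, once at each of them, and nowhere else. Only the leading terms of the residues matter.

Now we sum over $\ell$, as a formal series in the $\alpha_v$. By \eqref{expand}, each of the four special vertices gives the factor
\[
\alpha_v\,(M_v)_{12}(M_v)_{21}\,e^{\alpha_v(M_v)_{11}},
\]
and every other vertex gives $e^{\alpha_v(M_v)_{11}}$. By \eqref{edgew}, the diagonal entries average to $\exp\sum_{B\times W}(e_{bw}-1)\alpha_b\alpha_w$. The off-diagonal entries average to
\[
\big(e_{bw}e_{b'w'}+e_{bw'}e_{b'w}\big)\big((1-e_{bw})(1-e_{b'w'})+(1-e_{bw'})(1-e_{b'w})\big).
\]
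This equals $1$ if the four vertices form a switch in some order, and $0$ otherwise.

Let $Q_E$ be the sum of $\alpha_b\alpha_{b'}\alpha_w\alpha_{w'}$ over the sets of four vertices that form a switch in $E$. We have obtained
\be
\sum_{E\subset B\times W}\mu_V(E)\,Q_E(\alpha)\,\exp\Big(\sum_{b,w}(e_{bw}-1)\,\alpha_b\alpha_w\Big)=0 .
\ee
Different graphs $E$ give different quadratic forms, and their exponentials are linearly independent over the polynomials. So $\mu_V(E)\,Q_E=0$ for every $E$. If $E$ is not a Ferrers graph, then $Q_E\ne0$ and $\mu_V(E)=0$. Lemma \ref{Lfer} completes the proof.
\end{proof}

Theorem \ref{T4} reduces the failure of integrability to a check on small graphs. Let $\Gamma$ consist of two disjoint edges. For $\phi=q^{\#\,{\rm components}}$ the left hand side of \eqref{4T} is $q^2-q$, and for $\phi=q^{\#\,{\rm edges}}$ it is $q^2(1-q)^2$. So these weights break the Toda hierarchy unless $q\in\{0,1\}$.

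Finally, let $\Phi_\lambda(\Gamma)=\sum_I\lambda^{|I|}$, with the sum over the independent sets $I$, be the partition function of the hard-core model with the fugacity $\lambda>0$. It is a level statistic with $L=2$. On two disjoint edges, on the path with three edges and on the square it takes the values
\[
1+4\lambda+4\lambda^2,\qquad 1+4\lambda+3\lambda^2,\qquad 1+4\lambda+2\lambda^2 .
\]
They form an arithmetic progression, and the function $x^s$ is strictly convex or strictly concave for real $s\notin\{0,1\}$. On the other hand, $\Phi_\lambda^{\,c/\log\lambda}$ tends to $e^{c(|V|-\nu)}$ as $\lambda\to\infty$. Together with Theorems \ref{T1} and \ref{T2} this gives our last statement.

\begin{corollary}\label{Ctemp}
For $0<\lambda<\infty$ and real $s$, the statistic $\Phi_\lambda^s$ gives a 2D Toda tau-function if and only if $s=0$ or $s=1$. In the zero temperature limit $\lambda\to\infty$ with $s\log\lambda=c$, it gives a tau-function for every $c$.
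\end{corollary}

\begin{thebibliography}{AMMN}

\bibitem[A]{A} A. Alexandrov, \emph{Matrix models for the nested hypergeometric tau-functions}, arXiv preprint (2023).

\bibitem[AMMN]{AMMN} A. Alexandrov, A. Mironov, A. Morozov, S. Natanzon, \emph{Integrability of Hurwitz partition functions. I. Summary}, arXiv:1103.4100.

\bibitem[AZ]{AZ} A. Alexandrov, A. Zabrodin, \emph{Free fermions and tau-functions}, J. Geom. Phys. 67 (2013).

\bibitem[BD]{BD} H. Ben Dali, M. Do\l\k{e}ga, \emph{Positive formula for Jack polynomials, Jack characters and proof of Lassalle's conjecture}, arXiv:2305.07966.

\bibitem[BK]{BK} D. Boulatov, V. Kazakov, \emph{The Ising model on a random planar lattice: the structure of the phase transition and the exact critical exponents}, Phys. Lett. B 186 (1987).

\bibitem[CKL]{CKL} S. Chmutov, M. Kazarian, S. Lando, \emph{Polynomial graph invariants and the KP hierarchy}, arXiv:1803.09800.

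\bibitem[DFS]{DFS} M. Do\l\k{e}ga, V. F\'eray, P. \'Sniady, \emph{Explicit combinatorial interpretation of Kerov character polynomials as numbers of permutation factorizations}, Adv. Math. 225 (2010), arXiv:0810.3209.

\bibitem[EP]{EP} B. Eynard, A. Prats Ferrer, \emph{2-matrix versus complex matrix model, integrals over the unitary group as triangular integrals}, arXiv:hep-th/0502041.

\bibitem[F\'e]{F} V. F\'eray, \emph{Cyclic inclusion-exclusion}, SIAM J. Discrete Math. 29 (2015), arXiv:1410.1772.

\bibitem[Fo]{Fo} P. J. Forrester, \emph{Log-gases and random matrices}, Princeton University Press, 2010.

\bibitem[GJ]{GJ} I. P. Goulden, D. M. Jackson, \emph{The KP hierarchy, branched covers, and triangulations}, Adv. Math. 219 (2008).

\bibitem[GH]{GH} M. Guay-Paquet, J. Harnad, \emph{Generating functions for weighted Hurwitz numbers}, J. Math. Phys. 58 (2017).

\bibitem[KMMM]{KMMM} S. Kharchev, A. Marshakov, A. Mironov, A. Morozov, \emph{Generalized Kazakov--Migdal--Kontsevich model: group theory aspects}, Int. J. Mod. Phys. A 10 (1995).

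\bibitem[LP]{LP} L. Le Bruyn, C. Procesi, \emph{Semisimple representations of quivers}, Trans. Amer. Math. Soc. 317 (1990).

\bibitem[O]{O} A. Okounkov, \emph{Toda equations for Hurwitz numbers}, Math. Res. Lett. 7 (2000).

\bibitem[OS]{OS} A. Yu. Orlov, D. M. Scherbin, \emph{Hypergeometric solutions of soliton equations}, Theoret. Math. Phys. 128 (2001).

\bibitem[P]{Pic} J.-C. Picard, \emph{Maximal closure of a graph and applications to combinatorial problems}, Management Sci. 22 (1976).

\bibitem[PR]{PR} J.-C. Picard, H. D. Ratliff, \emph{Minimum cuts and related problems}, Networks 5 (1975).

\bibitem[Sc]{Sch} R. Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, second edition, Cambridge University Press, 2014.

\bibitem[Sp]{Sp} F. Spitzer, \emph{A combinatorial lemma and its application to probability theory}, Trans. Amer. Math. Soc. 82 (1956).

\end{thebibliography}
\end{document}
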